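\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\qed}{~\hfill$\Box$\medskip}

\title{Rainbow matchings in levels of hereditary families, and a conjecture of Aharoni and Howard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{rainbow matching} of families $\cA_1,\dots,\cA_k$ is a choice of pairwise disjoint sets $A_1\in\cA_1,\dots,A_k\in\cA_k$. Let $\cH$ be a hereditary family whose maximal sets have size at least $1000kr$, and let $\cF$ consist of the sets in $\cH$ whose sizes lie in a given non-empty subset of $\{1,\dots,r\}$. Let $c$ be the largest number of sets in $\cF$ that can be met by $k-1$ points. We prove that any $k$ subfamilies of $\cF$ of size at least $c$ have a rainbow matching, unless each consists of the sets meeting the same $k-1$ points. This solves the Erd\H os matching problem for hereditary families, raised by Kupavskii, in a range that is best possible up to the constant. We also prove a sharp inequality for subfamilies of a complete $r$-partite $r$-graph that have no rainbow matching, and show that exactly two configurations attain it. It settles the $r$-partite conjecture of Aharoni and Howard for all values of the parameters. Kiselev and Kupavskii had proved the conjecture for $k>470$.
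\end{abstract}

\section{Introduction}\label{intro}

We begin with notation. All sets and families are finite, and families of sets are written in calligraphic letters. We put $[n]:=\{1,\dots,n\}$. For a set $X$, the families of all subsets, of the $r$-element subsets, and of the subsets with at most $r$ elements are $2^X$, $\binom Xr$ and $\binom X{\le r}$, respectively.

Let $\cF$ be a family. Its \emph{bases} are its maximal members under inclusion, and $\mu(\cF)$ is the least size of a base. Its \emph{$s$-th level} is $\cF^{(s)}:=\{F\in\cF\colon |F|=s\}$, and this is a \emph{$(\le r)$-level} if $s\le r$. We call $\cF$ \emph{hereditary} if it is closed under taking subsets. For a point $v$ and a set $T$, let
\[\cF\st v:=\{F\in\cF\colon v\in F\},\qquad \cF[T]:=\{F\in\cF\colon F\cap T\ne\emptyset\}.\]
We call $\cF\st v$ a \emph{star} of $\cF$, and we call $\cF[T]$ a \emph{$j$-cover} of $\cF$ if $|T|=j$. A \emph{rainbow matching} of $\cA_1,\dots,\cA_k$ is a sequence $A_1\in\cA_1,\dots,A_k\in\cA_k$ with $A_i\cap A_j=\emptyset$ whenever $i\ne j$. Clearly, $k$ copies of a $(k-1)$-cover have no rainbow matching.

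Erd\H os \cite{E} asked for the largest subfamily of $\binom{[n]}r$ without $k$ pairwise disjoint members, and showed that a $(k-1)$-cover is optimal for large $n$. The case $k=2$ is the Erd\H os--Ko--Rado Theorem \cite{EKR}. Frankl \cite{F} proved that $n\ge(2k-1)r-k+1$ suffices; see \cite{FK,CSW} for further progress when $k$ is large. The rainbow version is due to Aharoni and Howard \cite{AH} and to Huang, Loh and Sudakov \cite{HLS}. The latter authors showed that $k$ families, each larger than a $(k-1)$-cover, have a rainbow matching if $n>3kr^2$. Keevash, Lifshitz, Long and Minzer \cite{KLLM} obtained this for $n\ge Ckr$, with $C$ an absolute constant, by means of global hypercontractivity. Kupavskii \cite{Ku2} obtained it for $n>3ekr$ and $k$ sufficiently large.

The family $\binom{[n]}r$ is a level of the hereditary family $2^{[n]}$. For a general hereditary family $\cH$, attention has centred on $k=2$. Chv\'atal's conjecture that some largest intersecting subfamily of $\cH$ is a star was recently proved by Chang, Liu and Liu \cite{CLL}. Borg \cite{B1} proved the corresponding statement for unions of $(\le r)$-levels when $\mu(\cH)$ is large in terms of $r$, and he treated cross-intersecting subfamilies in \cite{B2}. For a single level, Kupavskii \cite{Ku1} reduced the requirement to $\mu(\cH)\ge Cr\log r$, using spread approximations. In the same paper he asked for the largest subfamily of $\cH^{(r)}$ with no matching of a given size. He remarked that his method applies to such questions, but stated no bound; the method requires $\mu(\cH)/r$ to be at least of order $\log r$. We answer the question, in its rainbow form and for any union of non-zero $(\le r)$-levels, whenever $\mu(\cH)\ge1000kr$.

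Our second problem concerns the top level of a particular hereditary family. The family of \emph{labeled sets}
\[\cL(n_1,\dots,n_r):=\big\{\{(1,l_1),\dots,(r,l_r)\}\colon l_t\in[n_t]\mbox{ for each }t\in[r]\big\}\]
is the complete $r$-partite $r$-graph with parts of sizes $n_1,\dots,n_r$.

\begin{conj}[\cite{AH}]\label{AHconj}
If $n_1=\dots=n_r=n$, then any $k$ subfamilies of $\cL(n_1,\dots,n_r)$ of size greater than $(k-1)n^{r-1}$ have a rainbow matching.
\end{conj}
The cases $r\le3$ and $k=2$ are in \cite{AH}. Lu and Yu \cite{LY} proved the conjecture for $n>3(k-1)(r-1)$, and Kiselev and Kupavskii \cite{KK} proved it for $k>470$ through a concentration inequality for random matchings. We prove it in full.

Our starting point is the idea of \cite{B2}. There, a few members of one family occupy a set of bounded size, this set forces an extra point on the members of the other families, and large bases make an extra point expensive, however asymmetric $\cH$ may be. Here the bounded set is the union of $k-1$ members of a would-be matching, and we use the comparison once for every point of the ground set. Each point is awarded to one family and forbidden to the rest. Because the bases are large, a family gains much more by receiving a point than it loses by giving it up. A potential function decides which family receives it. For labeled sets, a whole part is distributed at once by a matching of maximum weight, and the resulting bound is exact.

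\section{Results}

The first subsection deals with arbitrary hereditary families, and the second with labeled sets. Throughout, $k\ge2$.

\subsection{Levels of hereditary families}

Our main result is proved in Section~\ref{mainproof}.

\begin{theorem}\label{main}
Let $r\ge1$, let $\cH$ be a hereditary family with $\mu(\cH)\ge1000kr$, let $\emptyset\ne S\subseteq[r]$, and let $\cF:=\bigcup_{s\in S}\cH^{(s)}$. Let $c$ be the size of a largest $(k-1)$-cover of $\cF$. If $\cA_1,\dots,\cA_k\subseteq\cF$ have no rainbow matching, then
\[\min_{i\in[k]}|\cA_i|\le c.\]
Equality holds if and only if $\cA_1=\dots=\cA_k=\cF[T]$ for some largest $(k-1)$-cover $\cF[T]$.
\end{theorem}

The case of a single family answers the question in \cite{Ku1}.

\begin{theorem}\label{single}
If $\cF$ is as in Theorem~\ref{main}, then the largest subfamilies of $\cF$ without $k$ pairwise disjoint members are precisely the largest $(k-1)$-covers of $\cF$.
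\end{theorem}
\textbf{Proof.} Since $\emptyset\notin\cF$, a rainbow matching of $k$ copies of a subfamily consists of $k$ distinct, pairwise disjoint members. Apply Theorem~\ref{main}.\qed

These theorems apply, for example, to the independent $r$-sets of any matroid of rank at least $1000kr$, and to those of any graph whose maximal independent sets have at least $1000kr$ vertices. For $\cH=2^{[n]}$, we obtain an elementary proof of the result of \cite{KLLM} quoted above.

\begin{remark}\emph{For $r\ge2$, the bound $1000kr$ cannot be replaced by $kr-1$. Indeed, $\binom{[kr-1]}r$ has no $k$ pairwise disjoint members and is larger than its $(k-1)$-covers. The dependence on $k$ and $r$ is therefore of the right order. We do not determine the best constant, and we have not tried to optimize ours.}
\end{remark}

\subsection{Labeled sets}

The following is proved in Section~\ref{labelproof}.

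\begin{theorem}\label{label}
Let $k\le n\le\min\{n_1,\dots,n_r\}$ and $\cL:=\cL(n_1,\dots,n_r)$. If $\cA_1,\dots,\cA_k\subseteq\cL$ have no rainbow matching, then
\[(n-k)\min_{i\in[k]}|\cA_i|+\sum_{i=1}^k|\cA_i|\le(k-1)|\cL|.\]
For $n>k$, equality holds in exactly the following two cases.\\
(i) One of the families is empty and the others equal $\cL$.\\
(ii) $\cA_1=\dots=\cA_k=\cL[\{t\}\times P]$ for some $t\in[r]$ with $n_t=n$ and some $P\in\binom{[n]}{k-1}$.
\end{theorem}

\begin{theorem}
Conjecture~\ref{AHconj} is true. Moreover, if $n>k$, then $k$ subfamilies of size at least $(k-1)n^{r-1}$ have a rainbow matching unless they are as in Theorem~\ref{label}(ii).
\end{theorem}
\textbf{Proof.} For $n<k$ the conjecture is vacuous. For $n\ge k$, the left-hand side of the inequality in Theorem~\ref{label} is at least $n\min_i|\cA_i|$, and the right-hand side is $(k-1)n^r$. Both assertions follow.\qed

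\section{A saturation lemma}\label{satsection}

In Sections~\ref{satsection}--\ref{mainproof}, we fix $k$, $r$ and a finite set $X$ containing all the sets under consideration. The \emph{support} of a family $\cG$ is the union of its members, and $\cG\up$ is the family of subsets of $X$ that contain a member of $\cG$.

We call $\cG\subseteq\binom X{\le r}$ \emph{saturated} if, for each $Z\in\binom X{\le r-1}\setminus\cG\up$, at most $(k-1)r$ points $y$ satisfy $Z\cup\{y\}\in\cG\up$. The next lemma is the familiar replacement of a large $\Delta$-system by its kernel (see \cite{DEF}).

\begin{lemma}\label{sat}
If $\cG_1,\dots,\cG_k\subseteq\binom X{\le r}$ have no rainbow matching, then any one of them can be enlarged to a saturated family with the same support, without creating a rainbow matching.
\end{lemma}
\textbf{Proof.} Suppose that $Z$ violates the condition for $\cG_i$. The intersection of $Z$ with the support of $\cG_i$ violates it too, so we may assume that $Z$ lies in this support. Add $Z$ to $\cG_i$. Suppose that a rainbow matching now exists. It uses $Z$, and its other $k-1$ sets have a union of size at most $(k-1)r$. Some $y$ outside this union is such that $Z\cup\{y\}$ contains an old member of $\cG_i$. This member can replace $Z$ in the matching, a contradiction. Repeating the addition, we reach a saturated family.\qed

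A \emph{system} is a $k$-tuple $(\cG_1,\dots,\cG_k)$ of saturated families with no rainbow matching. Its \emph{support} is the union of the supports of its families. Given $v$ in the support and $i\in[k]$, we \emph{award $v$ to $i$} as follows. We replace $\cG_i$ by $\{G\setminus\{v\}\colon G\in\cG_i\}$, we replace $\cG_j$ by $\{G\in\cG_j\colon v\notin G\}$ for each $j\ne i$, and we then saturate the $i$-th family by Lemma~\ref{sat}. A similar operation occurs in the method of generating sets of Ahlswede and Khachatrian \cite{AK}.

\begin{lemma}\label{award}
(i) If $\cG$ is saturated, then so is $\cG':=\{G\in\cG\colon v\notin G\}$.\\
(ii) An award turns a system into a system with smaller support.
\end{lemma}
\textbf{Proof.} A set $Z$ is in $(\cG')\up$ if and only if $Z\setminus\{v\}\in\cG\up$. Thus, if $Z\notin(\cG')\up$ and $Z\cup\{y\}\in(\cG')\up$, then $Z\setminus\{v\}\notin\cG\up$ and $(Z\setminus\{v\})\cup\{y\}\in\cG\up$. This gives (i).

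Suppose that the families obtained before the saturation step have a rainbow matching, and let $G\setminus\{v\}$, with $G\in\cG_i$, be its $i$-th set. The other sets avoid $v$, so together with $G$ they form a rainbow matching of the original system, a contradiction. Hence Lemma~\ref{sat} applies, and by (i) the result is a system. The support loses $v$ and gains no point.\qed

\section{Results on hereditary families}\label{hersection}

Let $K:=998k$. We call a non-empty family \emph{wide} if it is a union of $(\le r)$-levels (the level $0$ is allowed) of a hereditary family whose bases have size at least $(K+k)r$. For a family $\cF$ and sets $Y\subseteq W$, let
\[\cF(Y,W):=\{F\setminus Y\colon F\in\cF,\ F\cap W=Y\},\qquad \cF_W:=\cF(\emptyset,W).\]
The first two lemmas are variants of those in \cite[Section~4]{B2}; see also \cite{B1,Ku1}.

\begin{lemma}\label{minor}
If $\cF$ is as in Theorem~\ref{main}, $Y\subseteq W$, $|W|\le k$ and $\cF(Y,W)\ne\emptyset$, then $\cF(Y,W)$ is wide.
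\end{lemma}
\textbf{Proof.} The family $\cF(Y,W)$ is a union of $(\le r)$-levels of the hereditary family $\cH(Y,W)$. Let $B$ be a base of the latter, and let $B'$ be a base of $\cH$ containing $B\cup Y$. Then $B\subseteq B'\setminus W\in\cH(Y,W)$, so $B=B'\setminus W$. Hence $|B|\ge1000kr-k\ge(K+k)r$.\qed

\begin{lemma}\label{lym}
Let $\cE$ be wide and $\cP\subseteq\cE\st v$. For each $P\in\cP$, let $Y_P$ be a set of size at most $(k-1)r$. Then at least $K|\cP|$ members of $\cE$ have the form $(P\setminus\{v\})\cup\{y\}$ with $P\in\cP$ and $y\notin P\cup Y_P$. In particular, every star of $\cE$ has size at most $|\cE|/K$.
\end{lemma}
\textbf{Proof.} Each $P$ lies in a base of the underlying hereditary family, and this base has at least $Kr$ points $y$ outside $P\cup Y_P$. For each of them, $(P\setminus\{v\})\cup\{y\}$ is in the same level as $P$, and hence in $\cE$. A given set arises from at most $r$ pairs $(P,y)$, because $y$ is one of its points and determines $P$.\qed

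For the rest of this section, fix wide families $\cE_1,\dots,\cE_k$. For a system $(\cG_1,\dots,\cG_k)$ and a point $v$ of its support, let
\begin{gather*}
a_i:=|\cE_i\cap\cG_i\up|,\qquad d_i(v):=|\cE_i\st v\cap\cG_i\up|,\\
x_i(v):=|\{F\in\cE_i\cap\cG_i\up\colon F\setminus\{v\}\notin\cG_i\up\}|.
\end{gather*}
Let $d_i$ be the maximum of $d_i(v)$ over the support, or $0$ if the support is empty. Note that $x_i(v)\le d_i(v)\le d_i$.

\begin{lemma}\label{effect}
Suppose that $v$ is awarded to $i$, and let primes denote the new values.\\
(i) For $j\ne i$, we have $a_j'=a_j-x_j(v)$ and $d_j'\le d_j$.\\
(ii) We have $a_i'\ge a_i+Kx_i(v)$ and $a_i'\ge Kd_i(v)$.\\
(iii) For every $j$, we have $x_j(v)\le(|\cE_j|-a_j)/K$.
\end{lemma}
\textbf{Proof.} For $j\ne i$, the family $\cE_j\cap\cG_j\up$ gains nothing and loses exactly the sets counted by $x_j(v)$. As the support shrinks, (i) follows.

Let $\cP$ be the family counted by $x_i(v)$. For $P\in\cP$, let $Y_P$ consist of the points $y$ with $(P\setminus\{v\})\cup\{y\}\in\cG_i\up$. Since $\cG_i$ is saturated, $|Y_P|\le(k-1)r$. The sets given by Lemma~\ref{lym} are not in $\cG_i\up$, but each contains a member of the new $i$-th family, as does every set in $\cG_i\up$. This proves the first inequality in (ii). For the second, take $\cP=\cE_i\st v\cap\cG_i\up$ and $Y_P=\emptyset$.

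Finally, (iii) follows by applying (ii) to an award of $v$ to $j$.\qed

We now show that, as long as $d_1,\dots,d_k$ are small, points can be awarded so that no $a_i$ falls by much. A \emph{scale} consists of reals $\alpha_i,\varepsilon_i,D_i>0$ and $\beta_i\ge0$, for $i\in[k]$, with $\beta_i\le\alpha_i/|\cE_i|$ and $\sum_i\varepsilon_i\le1/2$. Given a scale and a system, let
\[z_i:=\frac{\alpha_i}{a_i}-\beta_i\ge0,\qquad \Lambda:=\max\{1,z_1,\dots,z_k\}+2\sum_{i=1}^k\varepsilon_iz_i,\]
where $\Lambda:=\infty$ if some $a_i$ is $0$. Given also a real $\lambda\ge1$, let $\xi_i:=D_i(\lambda+\beta_i)/\alpha_i$. Since $z_i\le\Lambda$,
\begin{equation}\label{cap}
\Lambda\le\lambda\quad\mbox{implies}\quad D_i\le\xi_ia_i\ \mbox{ for all }i\in[k].
\end{equation}

\begin{lemma}\label{run}
Suppose that
\begin{equation}\label{cond}
1/K+\xi_i\le\varepsilon_i(1-\xi_i)\quad\mbox{for all }i\in[k].
\end{equation}
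If a system has $\Lambda\le\lambda$ and $d_i\le D_i$ for all $i$, then there is a system, with no larger value of $\Lambda$, in which $d_i>D_i$ for exactly one $i$.
\end{lemma}
\textbf{Proof.} Each $a_j$ is positive, so each $\cG_j$ is non-empty. If the support were empty, then $\emptyset,\dots,\emptyset$ would be a rainbow matching. Thus we can choose $v$ in the support. Let $x_j:=x_j(v)$. By (\ref{cap}) and (\ref{cond}), $x_j\le\xi_ja_j<a_j$. Let
\[\ell_j:=\frac{\alpha_j}{a_j-x_j}-\frac{\alpha_j}{a_j},\qquad g_j:=\frac{\alpha_j}{a_j}-\frac{\alpha_j}{a_j+Kx_j}.\]
Then
\[\ell_j=\frac{a_j+Kx_j}{K(a_j-x_j)}\,g_j\le\frac{1/K+\xi_j}{1-\xi_j}\,g_j\le\varepsilon_jg_j.\]
Choose $i$ with $\gamma:=\varepsilon_ig_i$ maximum, and award $v$ to $i$. By Lemma~\ref{effect}, $z_i$ falls by at least $g_i$, and every other $z_j$ rises by $\ell_j\le\gamma$. Thus, $\max\{1,z_1,\dots,z_k\}$ rises by at most $\gamma$, while $\sum_j\varepsilon_jz_j$ falls by at least $\gamma-\gamma/2$. Hence $\Lambda$ does not increase.

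We still have $d_j\le D_j$ for $j\ne i$. If now $d_i>D_i$, we are done. Otherwise we repeat the step. The support shrinks each time, so we cannot repeat it forever.\qed

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Copies of a largest $(k-1)$-cover attain the bound. It therefore suffices to assume that $\cA_1,\dots,\cA_k$ have no rainbow matching and have size at least $c$, and to show that they all equal one $(k-1)$-cover.

By Lemma~\ref{sat}, there is a system $(\cG_1,\dots,\cG_k)$ with $\cA_i\subseteq\cG_i$ for all $i$. Let $\cU_i:=\cF\cap\cG_i\up$. Then $\cA_i\subseteq\cU_i$, and $\cU_1,\dots,\cU_k$ have no rainbow matching.

We first set aside points of large degree, as is usual in matching problems (compare \cite{HLS,KLLM}). Suppose that $j\le k-1$ and that $T_{j-1}=\{v_1,\dots,v_{j-1}\}$ has been chosen, where $T_0=\emptyset$. If some non-empty star of $\cF_{T_{j-1}}$ has at least $1/40$ of its members in one of $\cU_j,\dots,\cU_k$, then let $\cF_{T_{j-1}}\st{v_j}$ be such a star, and let $p_j$ be its size. Renumber the indices $j,\dots,k$ so that $\cU_j$ contains the greatest number of its members, and write this number as $(1-\delta_j)p_j$. We stop when there is no such star or when $k-1$ points have been chosen.

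Let $T=\{v_1,\dots,v_t\}$ be the final set, and let $m:=k-t\ge1$. We have $|\cF[T]|=\sum_{j\le t}p_j$. For $i>t$, the family $\cU_i$ contains at most $(1-\delta_j)p_j$ members of the $j$-th star, so
\begin{equation}\label{rest}
|\cU_i\cap\cF_T|\ge c-|\cF[T]|+\sum_{j=1}^t\delta_jp_j\qquad(i>t).
\end{equation}

Let $T'$ consist of $m-1$ points $u\notin T$ with the largest values of $|\cF_T\st u|$, and let $W:=T\cup T'$. Thus $|W|=k-1$. Define
\[\cE_j:=\cF(\{v_j\},W)\quad(j\le t),\qquad \cE_i:=\cF_W\quad(i>t).\]
These families are non-empty because the bases of $\cH$ have more than $k+r$ points, and they are wide by Lemma~\ref{minor}. Consider the families $\cU_j(\{v_j\},W)$ for $j\le t$ and $(\cG_i)_W$ for $i>t$. They have no rainbow matching, since restoring $v_1,\dots,v_t$ would give one for $\cG_1\up,\dots,\cG_k\up$. The last $m$ are saturated by Lemma~\ref{award}(i), and we saturate the first $t$ by Lemma~\ref{sat}. We call the result the \emph{initial system}, and we use the notation of Section~\ref{hersection} with respect to $\cE_1,\dots,\cE_k$.

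In the initial system, $a_i=|\cU_i\cap\cF_W|$ for $i>t$. Let $j\le t$. The wide family $\cF(\{v_j\},T_j)$ has size $p_j$. By Lemma~\ref{lym}, at most $kp_j/K=p_j/998$ of its members meet $W$, and the others form $\cE_j$. As $1/40-1/998>1/42$, the initial system satisfies
\begin{equation}\label{dense}
a_j\ge p_j/42,\qquad |\cE_j|\le p_j,\qquad |\cE_j|-a_j\le\delta_jp_j\qquad(j\le t).
\end{equation}

\textit{Case 1: $m\ge2$.} Let $p>0$ be the mean of $|\cF_T\st u|$ over $u\in T'$, and let $D:=p/40$. By the choice of $T'$, we have $|\cF_T\st v|\le p$ for all $v\notin W$. Since the selection stopped early, $\cU_i$ contains at most $1/40$ of each star of $\cF_T$ for $i>t$. Thus, for $i>t$, the stars of $\cE_i$ have size at most $p$, and initially $d_i\le D$.

For $u\in T'$, Lemma~\ref{lym} applied to $\cF(\{u\},T\cup\{u\})$ shows that at most $1/998$ of the sets in $\cF_T\st u$ contain another point of $T'$. Hence
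\[c-|\cF[T]|\ge|\cF_T[T']|\ge\left(1-\tfrac1{998}\right)(m-1)p.\]
Together with (\ref{rest}) and $m-1\ge m/2$, this shows that initially
\[a_i\ge\left(1-\tfrac1{998}-\tfrac1{40}\right)(m-1)p\ge16mD\qquad(i>t).\]

We take $\lambda=3$ and use scales with all $\beta_i=0$, in which each index is of one of two kinds.
\begin{itemize}
\item A \emph{light} index has $\alpha_i=16mD$, $D_i=D$ and $\varepsilon_i=1/(4m)$, so $\xi_i=3/(16m)$.
\item A \emph{heavy} index has $D_i=42\alpha_i/K$ and $\varepsilon_i=1/(7k)$, so $\xi_i=126/K$. Here $\alpha_i$ must be such that every star of $\cE_i$ has size at most $D_i$. Thus $d_i\le D_i$ in every system.
\end{itemize}
We have $\sum_i\varepsilon_i\le11/28$, and $\xi_i\le3/(16m)$ for all $i$. As $k\ge m\ge2$, condition (\ref{cond}) follows from
\[\tfrac1{998}+\tfrac3{16}<\tfrac14\left(1-\tfrac3{32}\right)\qquad\mbox{and}\qquad\tfrac{127}{998}<\tfrac17\left(1-\tfrac{63}{998}\right).\]
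At the start, each $i>t$ is light, and each $j\le t$ is heavy with $\alpha_j=p_j/42$, which is allowed by (\ref{dense}) and Lemma~\ref{lym}. In the initial system every $z_i$ is at most $1$, so $\Lambda\le25/14$.

Given a system with $\Lambda\le3$ and $d_i\le D_i$ for all $i$, we carry out the following round. First apply Lemma~\ref{run}. The unique index $i$ with $d_i>D_i$ must be light. Award to $i$ a point $v$ with $d_i(v)>D$. By Lemma~\ref{effect}(ii), now $a_i\ge KD$. Declare $i$ heavy with $\alpha_i=KD$, which is allowed because $p\le42D$. Then $z_i\le1$. By Lemma~\ref{effect}(i) and (\ref{cap}), this last award multiplies each other $z_j$ by at most $\theta:=(1-3/(16m))^{-1}$. Thus the round replaces $\Lambda$ by at most $\theta\Lambda+2/(7k)$, and it ends with $d_j\le D_j$ for all $j$.

Since $\theta^m\le16/13$, after each of the first $m$ rounds we have
\[\Lambda\le\tfrac{16}{13}\left(\tfrac{25}{14}+\tfrac27\right)<3.\]
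So $m$ rounds can be carried out, and Lemma~\ref{run} can then be applied once more. But by then all indices are heavy, so $d_i>D_i$ is impossible. Hence Case 1 does not occur.\medskip

\textit{Case 2: $m=1$ and $\cU_k\cap\cF_T\ne\emptyset$.} Here $W=T$ and $\cE_k=\cF_T$. Let $a:=|\cU_k\cap\cF_T|$, let $\cF_T\st u$ be a largest star of $\cF_T$, and let $p>0$ be its size. Put $\delta:=\min\{1,a/p\}>0$. For $j<k$, replacing $v_j$ by $u$ in $T$ shows that $c\ge|\cF[T]|-p_j+p$. By (\ref{rest}),
\[a\ge\max\{0,p-p_j\}+\delta_jp_j\ge\delta_jp,\]
so $\delta_j\le\delta$.

We show by induction that, for every $q\ge0$, we have $3^q\delta\le3$ and there is a system with
\begin{equation}\label{boost}
a_k\ge b:=100^q\delta p,\qquad\frac{|\cE_j|-a_j}{a_j}\le\omega:=42\cdot3^q\delta\quad(j<k).
\end{equation}
For $q=0$, the initial system has this property by (\ref{dense}).

Assume the statement for $q$, so that $\omega\le126$. Take $\lambda=2$ and the scale
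\begin{gather*}
\alpha_k=b,\quad\beta_k=0,\quad D_k=b/16,\quad\varepsilon_k=1/6,\\
\alpha_j=|\cE_j|/\omega,\quad\beta_j=1/\omega,\quad D_j=|\cE_j|/K,\quad\varepsilon_j=1/(3k)\qquad(j<k).
\end{gather*}
Then $\xi_k=1/8$ and $\xi_j=(2\omega+1)/K\le253/K$. Condition (\ref{cond}) follows from
\[\tfrac1{1996}+\tfrac18<\tfrac7{48}\qquad\mbox{and}\qquad\tfrac{254}{998}<\tfrac13\left(1-\tfrac{253}{1996}\right).\]
By (\ref{boost}), every $z_i$ is at most $1$, so $\Lambda\le2$. By Lemma~\ref{lym}, every system has $d_j\le D_j$ for $j<k$. Applying Lemma~\ref{run} if necessary, we obtain a system with $\Lambda\le2$ and $d_k>b/16$. As $d_k\le p$, we get
\begin{equation}\label{bounded}
100^q\delta<16.
\end{equation}
This gives $3^q\delta\le1$ if $q\ge1$, and the same holds for $q=0$ by the definition of $\delta$. Thus $3^{q+1}\delta\le3$.

Now award to $k$ a point $v$ with $d_k(v)>b/16$. By Lemma~\ref{effect}(ii), $a_k$ becomes at least $Kb/16\ge100b$. For $j<k$, the ratio $(|\cE_j|-a_j)/a_j=\omega z_j$ is at most $2\omega$ before the award. By Lemma~\ref{effect}(i), (iii) and (\ref{cap}), after the award it is at most
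\[2\omega\,\frac{1+1/K}{1-253/K}\le3\omega.\]
This completes the induction. But then (\ref{bounded}) holds for every $q$, contrary to $\delta>0$. Hence Case 2 does not occur.\medskip

\textit{Case 3: $m=1$ and $\cU_k\cap\cF_T=\emptyset$.} Since $c\ge|\cF[T]|$, it follows from (\ref{rest}) that $|\cF[T]|=c$ and $\delta_1=\dots=\delta_{k-1}=0$. Thus, for $j<k$, the family $\cU_j$ contains every $F\in\cF$ with $F\cap T=\{v_j\}$. Also, $\cA_k\subseteq\cF[T]$ and $|\cA_k|\ge c$, so $\cA_k=\cF[T]$.

Suppose that, for some $j<k$, a set $A\in\cA_j$ avoids $T$. Each $v_i$ lies in a base of $\cH$, and this base has more than $2kr$ points. We can therefore choose, one at a time, sets $F_1,\dots,F_{k-1}\in\cF$ with $F_i\cap T=\{v_i\}$ that are disjoint from $A$ and from each other. Take $A$ from $\cU_j$, take $F_j$ from $\cU_k$, and take $F_i$ from $\cU_i$ for every other $i$. This is a rainbow matching, a contradiction. Hence $\cA_j\subseteq\cF[T]$, and so $\cA_j=\cF[T]$, for all $j$.\qed

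\section{Proof of Theorem~\ref{label}}\label{labelproof}

We use Egerv\'ary's duality theorem for weighted bipartite matchings (see \cite[Chapter~17]{S}) in the following form.

\begin{lemma}[Egerv\'ary]\label{dual}
Let $k\le N$, let $b_{il}\ge0$ for $i\in[k]$ and $l\in[N]$, and let $M$ be the maximum of $\sum_ib_{i\pi(i)}$ over all injections $\pi\colon[k]\to[N]$. Then there are reals $u_i,w_l\ge0$ such that $b_{il}\le u_i+w_l$ for all $i$ and $l$, and $\sum_iu_i+\sum_lw_l=M$.
\end{lemma}
Call $\pi$ \emph{optimal} if it attains $M$. By the lemma, $\pi$ is optimal if and only if $b_{i\pi(i)}=u_i+w_{\pi(i)}$ for all $i$ and the image of $\pi$ contains $P:=\{l\colon w_l>0\}$.\medskip

\noindent\textbf{Proof of Theorem~\ref{label}.} Write $\mathbf A:=(\cA_1,\dots,\cA_k)$ and $a_i:=|\cA_i|/|\cL|$, and let
\[\Psi(\mathbf A):=(n-k)\min_ia_i+\sum_ia_i.\]
We must show that $\Psi(\mathbf A)\le k-1$. The configurations (i) and (ii) clearly give equality. We use induction on $r$, starting from $r=0$, where $\cL=\{\emptyset\}$. In that case some family is empty, so $\Psi(\mathbf A)\le k-1$, with equality only in case (i).

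Let $r\ge1$. For $l\in[n_r]$, let
\[\cA_i(l):=\{A\setminus\{(r,l)\}\colon(r,l)\in A\in\cA_i\},\qquad b_{il}:=\frac{|\cA_i(l)|}{|\cL(n_1,\dots,n_{r-1})|}.\]
For every injection $\pi\colon[k]\to[n_r]$, the tuple $\mathbf A^\pi:=(\cA_1(\pi(1)),\dots,\cA_k(\pi(k)))$ has no rainbow matching. Apply Lemma~\ref{dual} with $N=n_r$, and let $w:=\sum_lw_l$. For each $j\in[k]$,
\begin{equation}\label{avg}
a_j=\frac1{n_r}\sum_lb_{jl}\le u_j+\frac w{n_r}\le u_j+\frac wn.
\end{equation}
Let $\pi$ be optimal, and let $i$ minimize $b_{i\pi(i)}$. By (\ref{avg}) and the induction hypothesis,
\begin{align}
\Psi(\mathbf A)&\le(n-k)a_i+\sum_ja_j\le(n-k)u_i+\sum_ju_j+w\nonumber\\
&\le(n-k)(u_i+w_{\pi(i)})+M=\Psi(\mathbf A^\pi)\le k-1.\label{chain}
\end{align}
This proves the inequality.

Now suppose that $n>k$ and $\Psi(\mathbf A)=k-1$. Then equality holds throughout (\ref{avg}) and (\ref{chain}). From (\ref{avg}), we have $b_{jl}=u_j+w_l$ for all $j$ and $l$, and $n_r=n$ if $P\ne\emptyset$. In particular, every injection whose image contains $P$ is optimal. From (\ref{chain}), for every optimal $\pi$, the tuple $\mathbf A^\pi$ is as in (i) or (ii), and $w_{\pi(i)}=0$ for every $i$ that minimizes $b_{i\pi(i)}$.\medskip

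\textit{Case 1: $P\ne\emptyset$.} Let $\pi$ be optimal. If $\mathbf A^\pi$ were as in (ii), then every $i$ would minimize $b_{i\pi(i)}$, and the image of $\pi$ would miss $P$. So $\mathbf A^\pi$ is as in (i) for every optimal $\pi$.

Fix such a $\pi$, and let $i$ be the index with $b_{i\pi(i)}=0$. Then $u_i=w_{\pi(i)}=0$. Choose $j$ with $\pi(j)\in P$. Exchanging $\pi(i)$ and $\pi(j)$ gives another optimal injection, so $b_{i\pi(j)}\in\{0,1\}$. As $b_{i\pi(j)}=w_{\pi(j)}>0$, we get $w_{\pi(j)}=1$. For every $h\in[k]$ we now have $u_h+1=b_{h\pi(j)}\le1$, so $u_h=0$. Hence $w_{\pi(h)}=b_{h\pi(h)}=1$ for all $h\ne i$. Thus $|P|=k-1$, and $b_{hl}$ is $1$ for $l\in P$ and $0$ otherwise. So (ii) holds with $t=r$.\medskip

\textit{Case 2: $P=\emptyset$.} Every injection is optimal, and $b_{jl}=a_j$ for all $j$ and $l$. If some $\mathbf A^\pi$ is as in (i), then so is $\mathbf A$. Otherwise, every $\mathbf A^\pi$ is as in (ii), so $\cA_i(l)=\cA_j(l')$ whenever $i\ne j$ and $l\ne l'$. Since $n_r\ge3$, all the families $\cA_i(l)$ coincide. Their common value is a cover as in (ii), and hence $\mathbf A$ is as in (ii).\qed

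\begin{thebibliography}{99}
\bibitem{AH} R. Aharoni and D. Howard, A rainbow $r$-partite version of the Erd\H os--Ko--Rado theorem, Combin. Probab. Comput. 26 (2017), 321--337.
\bibitem{AK} R. Ahlswede and L.H. Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997), 125--136.
\bibitem{B1} P. Borg, Extremal $t$-intersecting sub-families of hereditary families, J. London Math. Soc. 79 (2009), 167--185.
\bibitem{B2} P. Borg, Cross-intersecting subfamilies of levels of hereditary families, arXiv preprint, 2018.
\bibitem{CLL} F. Chang, H. Liu and M. Liu, A proof of Chv\'atal's conjecture via a sharp correlation inequality, arXiv:2609.19123.
\bibitem{CSW} C. Chi, S. Sun and Y. Wang, A proof of the Erd\H os Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d. nonnegative random variables, arXiv:2610.16203.
\bibitem{DEF} M. Deza, P. Erd\H os and P. Frankl, Intersection properties of systems of finite sets, Proc. London Math. Soc. 36 (1978), 369--384.
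\bibitem{E} P. Erd\H os, A problem on independent $r$-tuples, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 8 (1965), 93--95.
\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford 12 (1961), 313--320.
\bibitem{F} P. Frankl, Improved bounds for Erd\H os' Matching Conjecture, J. Combin. Theory Ser. A 120 (2013), 1068--1072.
\bibitem{FK} P. Frankl and A. Kupavskii, The Erd\H os Matching Conjecture and concentration inequalities, J. Combin. Theory Ser. B 157 (2022), 366--400.
\bibitem{HLS} H. Huang, P.-S. Loh and B. Sudakov, The size of a hypergraph and its matching number, Combin. Probab. Comput. 21 (2012), 442--450.
\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer, Global hypercontractivity and its applications, arXiv:2103.04604.
\bibitem{KK} S. Kiselev and A. Kupavskii, Rainbow matchings in $k$-partite hypergraphs, Bull. London Math. Soc. 53 (2021), 360--369.
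\bibitem{Ku1} A. Kupavskii, Intersection theorems for uniform subfamilies of hereditary families, arXiv:2311.02246.
\bibitem{Ku2} A. Kupavskii, Rainbow version of the Erd\H os Matching Conjecture via concentration, Comb. Theory 3 (2023).
\bibitem{LY} H. Lu and X. Yu, On rainbow matchings for hypergraphs, SIAM J. Discrete Math. 32 (2018), 382--393.
\bibitem{S} A. Schrijver, Combinatorial Optimization: Polyhedra and Efficiency, Springer, Berlin, 2003.
\end{thebibliography}

\end{document}
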